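\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp $L^2$ estimates for quadratic images of\\ product Frostman measures}
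\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\in\R[x,y,z]$ be a non-degenerate quadratic polynomial, let $\mu$ be an
$\alpha$-Frostman measure, and put $\nu=f_\#(\mu\times\mu\times\mu)$. We prove
the optimal bounds
\[
 \|\varphi_\delta*\nu\|_2^2\lesssim_\eps\delta^{2\alpha-1-\eps}
 \quad(\alpha\le1/2),\qquad \nu\in L^2(\R)\quad(\alpha>1/2)
\]
in two settings: for every Frostman measure when $f=(x-y)(x-z)$, and for every
$f$ when $\mu$ is Ahlfors--David regular. It follows that
$\{(a-b)(a-c):a,b,c\in A\}$ has positive measure for every Borel set $A$ with
$\dimH A>1/2$, and that $1/2$ cannot be lowered. This determines the exact
Falconer threshold of a polynomial in three variables. We obtain the same
threshold for $AA+AA+AA$ and for a large class of quadratics in four or more
variables. In the regular case, typical level sets of $f$ have upper box
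dimension at most $\max\{\alpha,3\alpha-1\}$.
\end{abstract}

\tableofcontents

\section{Introduction}

How large must a fractal set be for its image under a nonlinear map to have
positive measure? The model question is Falconer's distance problem
\cite{Fal}. There a lattice construction shows that dimension $d/2$ is needed
in $\R^d$, and a recent manuscript of OpenAI \cite{OAI} shows that any larger
dimension suffices for $d\ge2$. Koh, Pham, and Shen \cite{KPS} posed the
corresponding question for functions of several points of one set on the line.

\begin{definition}
The \emph{Falconer threshold} of $f\colon\R^k\to\R$ is the infimum of those
$\alpha$ for which $f(A,\dots,A)$ has positive Lebesgue measure whenever
$A\subset\R$ is compact and $\dimH A>\alpha$.
\end{definition}

Falconer's construction shows that a quadratic polynomial with rational
coefficients has threshold at least $1/2$, however many variables it has; see
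Proposition~\ref{prop:sharp}. A quadratic $f\in\R[x,y,z]$ is
\emph{non-degenerate} if it involves all three variables and cannot be written
as $G(I(x)+J(y)+K(z))$ with polynomials $G,I,J,K$. For such $f$ the following
is known.

\begin{theorem}[\cite{KPS}; \cite{LPPS}]
A non-degenerate quadratic $f\in\R[x,y,z]$ has Falconer threshold at most
$2/3$. Moreover, $\dimH f(A,A,A)\ge\min\{\frac32\dimH A,1\}$ for Borel sets
$A\subset[0,1]$.
\end{theorem}

These bounds also hold for analytic functions \cite{Pham,LPPS}. In $k$
variables, a rotational curvature condition gives the threshold
$\frac12+\frac1{2k}$ \cite{Pham,LPPS}, which stays above the lattice bound.

A finer question concerns the image measure. A measure $\mu$ on $\R$ is
\emph{$\alpha$-Frostman} if $\mu(B(x,r))\lesssim r^\alpha$ for all $x$ and $r$.
It is \emph{$\alpha$-AD-regular} if also $\mu(B(x,r))\gtrsim r^\alpha$ for $x$
in its support and $r\le1$. Fix a nonnegative Schwartz function $\varphi$ of
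integral one, and write $\varphi_\delta(t)=\delta^{-1}\varphi(t/\delta)$. Liao,
Pham, and Shen proved a power saving for the smoothed energy.

\begin{theorem}[\cite{LPS}, Theorem 1.5]\label{thm:LPS}
Let $f\in\R[x,y,z]$ be a non-degenerate quadratic, let $0<\alpha<1$, and let
$\mu$ be an $\alpha$-Frostman probability measure on $[0,1]$. There is
$\eps>0$ such that $\nu=f_\#\mu^{\otimes3}$ satisfies
$\|\varphi_\delta*\nu\|_2^2\lesssim\delta^{\alpha+\eps-1}$.
\end{theorem}

They also showed that for $x+(y-z)^2$ and regular $\mu$ of dimension
$\alpha<1/2$ the energy is at least $c\,\delta^{2\alpha-1}$
\cite[Proposition~5.1]{LPS}. The strongest conclusion that one can hope for is
therefore
\begin{equation}\label{eq:goal}
\begin{cases}
\|\varphi_\delta*\nu\|_2^2\lesssim_\eps\delta^{2\alpha-1-\eps}
\ \text{ for all }\eps>0,\ 0<\delta\le1,&\text{if }0<\alpha\le1/2,\\[2pt]
\nu\text{ has a density in }L^2(\R),&\text{if }1/2<\alpha<1.
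\end{cases}
\end{equation}
Our main result establishes \eqref{eq:goal}, with no regularity assumption, for
$(x-y)(x-z)$ and the polynomials obtained from it by affine changes of each
variable.

\begin{theorem}\label{thm:main}
Let $f=(a_1x+b_1y+c_1)(a_2x+b_2z+c_2)$, where $a_1a_2b_1b_2\ne0$. If
$\mu_1,\mu_2,\mu_3$ are compactly supported $\alpha$-Frostman measures, then
$\nu=f_\#(\mu_1\times\mu_2\times\mu_3)$ satisfies \eqref{eq:goal}.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $A,B,C\subset\R$ be Borel sets of Hausdorff dimension at least $\alpha$.
As $(a,b,c)$ ranges over $A\times B\times C$, each of the sets
\[
 \{(a-b)(a-c)\},\qquad \Bigl\{\frac{a-b}{a-c}:a\ne c\Bigr\}
\]
has Hausdorff dimension at least $\min\{2\alpha,1\}$, and has positive measure
if $\alpha>1/2$. Both conclusions are sharp. In particular, the Falconer
threshold of $(x-y)(x-z)$ equals $1/2$.
\end{corollary}

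As far as we know, this is the first function of three variables whose
threshold is shown to be $1/2$. The statement about ratios is a form of
Falconer's conjecture on the line: a set of dimension greater than $1/2$
determines a positive measure of three-point configurations up to similarity.
With four free variables, the dimension bound for ratios is due to Orponen,
Shmerkin, and Wang \cite{OSW}.

For regular measures we obtain \eqref{eq:goal} for the whole class in
Theorem~\ref{thm:LPS}.

\begin{theorem}\label{thm:regular}
Let $f\in\R[x,y,z]$ be any non-degenerate quadratic, and let $\mu$ be an
$\alpha$-AD-regular probability measure on $[0,1]$. Then
$\nu=f_\#\mu^{\otimes3}$ satisfies \eqref{eq:goal}.
\end{theorem}

The example $x+(y-z)^2$ shows that the exponent $2\alpha$ and the threshold
$1/2$ are optimal for this class. Theorem~\ref{thm:regular} also improves the
bound $2\alpha-\eps$ of \cite{LPS} for typical level sets to
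$\max\{\alpha,3\alpha-1\}$; see Section~\ref{sec:level}.

For regular sets, the weaker statement $\dimH f(A,A,A)\ge\min\{2\alpha,1\}$
follows from the recent projection theorems of Orponen and Shmerkin \cite{OS}
and of Cohen, Shmerkin, Wang, and Zakharov \cite{CSWZ}. Their theorems require
the directions to be spread out at almost every scale. An $L^2$ bound has to
control arbitrary subsets of the directions, which need not have this
property, so we give a direct argument.

Finally, in more variables the threshold $1/2$ is common. The \emph{graph} of a
quadratic $f(x_1,\dots,x_k)$ has vertices $1,\dots,k$, with an edge $ij$ when
$i\ne j$ and $x_ix_j$ has a nonzero coefficient.

\begin{theorem}\label{thm:graph}
Suppose that the graph of a quadratic polynomial $f$ has an induced subgraph
that is a path on four vertices, a four-cycle with at most one diagonal, or
three disjoint edges. Then the image under $f$ of any product of compactly
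supported $\alpha$-Frostman measures satisfies \eqref{eq:goal}. Hence $f$ has
Falconer threshold at most $1/2$, with equality if its coefficients are
rational.
\end{theorem}

This covers $AA+AA+AA$, $(A-A)(A-A)$, and every quadratic in four variables
that lacks exactly one of its six cross terms.

\paragraph{Main ideas and novelties.}
For finite sets, $(a-b)/(a-c)$ and $(a-b)(a-c)$ take $|A|^{2-o(1)}$ values
because their energies are controlled by the collinear triples of $A\times A$;
see Jones \cite{Jones} and Roche-Newton \cite{RN}. We follow this reduction and
prove the continuous estimate that it needs: a sharp bound for the measure of
the triangles of area at most $\delta$ spanned by a product of Frostman
measures. The external input is the quasi-product incidence theorem of Demeter
and O'Regan \cite{DO}. That theorem assumes that the lines through each point
are not concentrated, which need not hold here. Below dimension $1/2$ we obtain
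the assumption from a stopping time. Above $1/2$ we show that the theorem
itself limits the number of heavy lines through a point, and this removes the
loss $\delta^{-\eps}$. The same triangle count equals a sixth Schatten moment
of the kernel $e^{2\pi i\xi xy}$, which gives Theorem~\ref{thm:graph}. Such
traces are used for Dirichlet polynomials by Guth and Maynard \cite{GM}.

Theorem~\ref{thm:regular} rests on a sharp $L^q$ projection estimate. We run a
stationary random walk that alternately slides a point along its line and
rotates the line about its point. At typical pairs of scales its steps are
almost independent, so it diffuses in the transverse direction. Thus every
scale at which the directions branch produces scales at which the projection is
uniform, and every other scale is paid for by the small measure of the
direction set. The approximate product structure of typical blow-ups was
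exploited by Orponen \cite{Orp} and Wu \cite{Wu}, and diffusion as a source of
uniformity goes back to Hochman \cite{Hoc}.

\paragraph{Structure of the paper.}
The triangle estimate is in Section~\ref{sec:inc}. Theorems~\ref{thm:main} and
\ref{thm:graph} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:regular} in Section~\ref{sec:reg}. Section~\ref{sec:level}
treats level sets. Section~\ref{sec:end} discusses sharpness and the case that
remains open.

\section{Incidences for Cartesian products of Frostman measures}\label{sec:inc}

We write $X\lessapprox Y$ if $X\le C_\eps\delta^{-\eps}Y$ for every $\eps>0$,
where $\delta$ is the finest scale in the statement concerned. Constants may
depend on $\alpha$, on Frostman constants, and on bounds for the supports. They
do not depend on lower bounds for the total masses.

\begin{theorem}\label{thm:triangles}
Let $0<\alpha<1$, let $\mu$ be a compactly supported $\alpha$-Frostman measure,
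and put $\omega=\mu\times\mu$. Define
\[
 \cT(\delta,r)=\omega^{\otimes3}\bigl\{(p_1,p_2,p_3):
 |\det(p_2-p_1,p_3-p_1)|\le\delta,\ \max_{i,j}|p_i-p_j|\le r\bigr\}.
\]
For $\delta,r\lesssim1$, one has $\cT(\delta,r)\lessapprox\delta^{2\alpha}$ if
$\alpha\le1/2$, and $\cT(\delta,r)\lesssim\delta r^{4\alpha-2}$ if
$\alpha>1/2$.
\end{theorem}

\begin{remark}
At $\alpha=1/2$ this is close to the Szemer\'edi--Trotter bound for tubes of
Demeter and Wang \cite{DW}. The results of \cite{DW,DO} rest on the Furstenberg
set estimate of Ren and Wang \cite{RW}.
\end{remark}

A \emph{grid line} at a dyadic scale $\rho$ is a line $\{x'=\lambda x+t\}$ with
$\lambda,t\in\rho\Z$ and $|\lambda|\le1$. Steeper lines are handled by
exchanging the coordinates. We write $\ell^{(r)}$ for the $r$-neighbourhood of
$\ell$. A family of $\rho$-separated points, or of dyadic $\rho$-intervals, is
\emph{$(\rho,s,K)$-Katz--Tao} if each interval of length $r\ge\rho$ meets at
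most $K(r/\rho)^s$ of its members. Put $s=\min\{2\alpha,2-2\alpha\}$.

\begin{theorem}[Demeter--O'Regan {\cite[Theorem~1.3]{DO}}, dual form]\label{thm:DO}
For $i=1,2$, let $A_i$ be a $(\rho,\alpha,K_i)$-Katz--Tao family of
$\rho$-intervals in $[-1,1]$, and let $\mathcal Q\subset A_1\times A_2$. For
$Q\in\mathcal Q$, let $\cL_Q$ be a set of grid lines passing within $O(\rho)$
of $Q$ whose slopes form a $(\rho,s,K)$-Katz--Tao set. If $K,K_1,K_2\ge1$, then
\[
 \sum_{Q\in\mathcal Q}|\cL_Q|\lessapprox
 K^{1/3}(K_1K_2)^{2/3}\bigl(\rho^{-2\alpha}|\mathcal Q|\bigr)^{1/3}
 \Bigl|\bigcup_Q\cL_Q\Bigr|^{2/3}.
\]
\end{theorem}

To match the formulation in \cite{DO}, associate to the square centred at
$(x,x')$ the $\rho$-tube about $\{(\lambda,t):t=x'-\lambda x\}$. These tubes
form a $(\rho,\alpha,\alpha,K_1,K_2)$-quasi-product set, with shading $\cL_Q$.
Fixed changes of width or window affect only the constants.

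In the next three statements, $\omega=\mu_1\times\mu_2$ is a product of
$\alpha$-Frostman measures on $[-1,1]$, and $\|\omega\|\lesssim1$ is its mass.

\begin{lemma}\label{lem:weighted}
For each dyadic $\rho$-square $Q$, let $\cL_Q$ be as in Theorem~\ref{thm:DO},
possibly empty. Let $\cL=\bigcup_Q\cL_Q$, and let $\Omega$ be the total mass of
the squares with $\cL_Q\ne\varnothing$. Then
\[
 \sum_Q\omega(Q)|\cL_Q|\lessapprox(K\rho^{2\alpha}\Omega)^{1/3}|\cL|^{2/3}.
\]
\end{lemma}

\begin{proof}
Since $|\cL_Q|\lesssim\rho^{-1}$, we may assume that $\Omega\ge\rho^{10}$ and
discard the squares of mass less than $\rho^{20}$. The intervals of
$\mu_1$-mass about $2^{-i}\rho^\alpha$ form a $(\rho,\alpha,O(2^i))$-Katz--Tao
family, and likewise for $\mu_2$. The remaining squares thus fall into
$O(\log^2(2/\rho))$ classes $(i,i')$. A class has
$O(2^{i+i'}\rho^{-2\alpha}\Omega)$ squares, each of mass about
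$2^{-i-i'}\rho^{2\alpha}$. Apply Theorem~\ref{thm:DO} to each class. The powers
of $2^{i+i'}$ cancel.
\end{proof}

\subsection{Dimensions above one half}

\begin{proposition}\label{prop:above}
Let $\alpha>1/2$ and $2\le p<p_\alpha:=(2-\alpha)/(1-\alpha)$. For each fixed
$C$, summing over the grid lines at scale $\rho$, one has
\[
 \sum_\ell\omega(\ell^{(C\rho)})^p\lesssim\rho^{p-2}\|\omega\|.
\]
In particular, this holds for $p=3$.
\end{proposition}

\begin{proof}
Fix $\Lambda\ge1$ and let $\cL=\{\ell:\omega(\ell^{(C\rho)})\ge\Lambda\rho\}$,
which we assume to be nonempty. Let $\cL_Q$ consist of the $\ell\in\cL$ for
which $\ell^{(C\rho)}$ meets $Q$. Then
$\sum_Q\omega(Q)|\cL_Q|\ge\Lambda\rho|\cL|$. Hence, for some dyadic $D$, the
total mass $\Omega$ of the squares with $D\le|\cL_Q|<2D$ satisfies
\begin{equation}\label{eq:pigeon}
 \Omega D\gtrapprox\Lambda\rho|\cL|.
\end{equation}
For such a square, an interval of length $r$ contains
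$O(\min\{D,r/\rho\})=O(D^{1-s}(r/\rho)^s)$ of the slopes, and $1-s=2\alpha-1$.
Lemma~\ref{lem:weighted} gives
\begin{equation}\label{eq:cube}
 (\Omega D)^3\lessapprox D^{2\alpha-1}\rho^{2\alpha}\Omega|\cL|^2.
\end{equation}
Eliminating $|\cL|$ with \eqref{eq:pigeon}, we find
$(D\rho)^{2-2\alpha}\lessapprox\Lambda^{-2}$. Now use \eqref{eq:pigeon} on the
left of \eqref{eq:cube} and $\Omega\le\|\omega\|$ on the right. This yields
\begin{equation}\label{eq:weak}
 |\cL|\lessapprox\rho^{-2}\Lambda^{-3}(D\rho)^{2\alpha-1}\|\omega\|
 \lessapprox\rho^{-2}\Lambda^{-p_\alpha}\|\omega\|.
\end{equation}

Let $\phi\ge0$ be a smooth compactly supported function of integral one that is
positive on a sufficiently long interval about $0$. On $[-1,1]\times\R$, define
\[
 k_\rho(\lambda,t)=\int\phi_\rho(t-x'+\lambda x)\,d\omega(x,x').
\]
We have $\|k_\rho\|_1\lesssim\|\omega\|$ and $k_\rho\lesssim\rho^{-1}$. So
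\eqref{eq:weak}, with a larger $C$, gives
$\|k_\rho\|_{p_\alpha}^{p_\alpha}\lessapprox\|\omega\|$. On the other hand,
$\omega$ is $2\alpha$-Frostman. For $0<\gamma<2\alpha-1$, Plancherel's theorem
gives
\[
 \|k_\rho-k_{2\rho}\|_2^2\lesssim
 \int_{\R^2}|\widehat\omega(\xi)|^2\frac{\min\{1,\rho|\xi|\}^2}{|\xi|}\,d\xi
 \lesssim\rho^\gamma\iint\frac{d\omega(u)\,d\omega(v)}{|u-v|^{1+\gamma}}
 \lesssim\rho^\gamma\|\omega\|.
\]
By H\"older's inequality, $\|k_\rho-k_{2\rho}\|_p^p\lesssim\rho^c\|\omega\|$
for some $c>0$. Summing over dyadic scales gives
$\|k_\rho\|_p^p\lesssim\|\omega\|$ uniformly in $\rho$. This implies the
assertion.
\end{proof}

\subsection{Dimensions up to one half}

\begin{proposition}\label{prop:below}
Let $\alpha\le1/2$ and fix $c>0$. If $\ell(p,q)$ denotes the line through $p$
and $q$, then
\[
 \iint_{|p-q|\ge c}\omega\bigl(\ell(p,q)^{(\delta)}\bigr)\,d\omega(p)\,d\omega(q)
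 \lessapprox\delta^{2\alpha}\|\omega\|.
\]
\end{proposition}

\begin{proof}
We may take $\delta$ dyadic. Let $M(p,q)$ be the maximum of
$\rho^{-2\alpha}\omega(\ell(p,q)^{(\rho)})$ over dyadic $\rho\in[\delta,1]$.
Since $M\lesssim\delta^{-2\alpha}$, it suffices to show that
\begin{equation}\label{eq:weakM}
 (\omega\times\omega)\{|p-q|\ge c,\ M(p,q)>\Lambda\}
 \lessapprox\|\omega\|/\Lambda
 \qquad(1\le\Lambda\lesssim\delta^{-2\alpha}).
\end{equation}
For a pair in this set, take the \emph{largest} dyadic $\rho\le1$ with
$\omega(\ell(p,q)^{(\rho)})>\Lambda\rho^{2\alpha}$. At a logarithmic cost we
fix $\rho$, and by symmetry we consider slopes in $[-1,1]$. Replace $\ell(p,q)$
by a nearest grid line $\ell$. For a suitable constant $C$, the tube
$T_\ell=\ell^{(C\rho)}$ contains $p$ and $q$, and the maximality of $\rho$
gives
\begin{equation}\label{eq:stop}
 \omega(T_\ell)\asymp h:=\Lambda\rho^{2\alpha},\qquad
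 \omega(\ell^{(r)})\lesssim\Lambda r^{2\alpha}\quad(r\ge\rho).
\end{equation}

Divide $[-1,1]^2$ into $O(1)$ squares of side at most $c/10$. For each $\ell$,
one of them, say $U$, has $\omega(T_\ell\cap U)\gtrsim h$. Let $U^*$ be the
$c/3$-neighbourhood of $U$, and put $w_\ell=\omega(T_\ell\setminus U^*)$. The
diameter of $U^*$ is less than $c$, so the $c$-separated pairs in $T_\ell$ have
measure $O(hw_\ell)$. Lines with $w_\ell<\delta^{10}\|\omega\|$ contribute
negligibly to \eqref{eq:weakM}. It therefore suffices to treat a family $\cL$
of lines with a common $U$ and with $w_\ell\asymp w$, and to prove that
$|\cL|hw\lessapprox\|\omega\|/\Lambda$.

For a $\rho$-square $Q$ meeting $U$, let
$\cL_Q=\{\ell\in\cL:T_\ell\cap Q\ne\varnothing\}$. The sets
$T_\ell\setminus U^*$ with $\ell\in\cL_Q$ have bounded overlap in $[-1,1]^2$.
Those with slopes in a given interval of length $r\ge\rho$ lie in the
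$O(r)$-neighbourhood of any one of their lines. By \eqref{eq:stop}, their
number is at most
\[
 O(\Lambda r^{2\alpha}/w)=O\bigl((h/w)(r/\rho)^{2\alpha}\bigr).
\]
Thus Lemma~\ref{lem:weighted} applies with $K\asymp h/w$, and gives
\[
 h|\cL|\lesssim\sum_Q\omega(Q)|\cL_Q|
 \lessapprox\bigl((h/w)\rho^{2\alpha}\|\omega\|\bigr)^{1/3}|\cL|^{2/3}.
\]
Hence $|\cL|hw\lessapprox\rho^{2\alpha}\|\omega\|/h=\|\omega\|/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Triples of diameter at most $\min\{r,\delta^{1/2}\}$ have measure
$O(\min\{r,\delta^{1/2}\}^{4\alpha})$, which is acceptable in both cases.
Consider next the triples of diameter about $u$, where $u$ is dyadic and
$\delta^{1/2}\lesssim u\lesssim r$. Each lies in one member $S$ of a boundedly
overlapping family of squares of side $O(u)$. Rescale $S$ to $[-1,1]^2$ and
multiply the measure by $u^{-2\alpha}$. We obtain a product of
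$\alpha$-Frostman measures of mass $u^{-2\alpha}\omega(S)$. Two of the rescaled
points are at distance $\gtrsim1$, and the third is within $O(\delta/u^2)$ of
the line through them.

Apply Proposition~\ref{prop:below}, or Proposition~\ref{prop:above} with $p=3$,
and sum over $S$. These triples have measure
$\lessapprox u^{4\alpha}(\delta/u^2)^{2\alpha}=\delta^{2\alpha}$ if
$\alpha\le1/2$, and $\lesssim u^{4\alpha}\delta/u^2$ if $\alpha>1/2$. Summing
over $u$ finishes the proof.
\end{proof}

\section{Proof of the main result (Theorem~\ref{thm:main})}\label{sec:main}

For a finite positive measure $\nu$ on $\R$, put
$\cC_\nu(\delta)=(\nu\times\nu)\{|t-t'|\le\delta\}$, and write
$e(t)=e^{2\pi it}$. We use the standard comparisons
\begin{equation}\label{eq:compare}
 \cC_\nu(2\delta)\asymp\cC_\nu(\delta)\asymp\delta\|\varphi_\delta*\nu\|_2^2
 \asymp\delta\int_{|\xi|\le1/\delta}|\widehat\nu(\xi)|^2\,d\xi.
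\end{equation}
Thus \eqref{eq:goal} says that $\cC_\nu(\delta)\lessapprox\delta^{2\alpha}$ for
$\alpha\le1/2$ and $\cC_\nu(\delta)\lesssim\delta$ for $\alpha>1/2$. Since
$\cC_\nu$ is monotone in $\nu$, we may replace several Frostman measures by
their sum.

\subsection{Three variables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After affine changes of the variables and of the target, we may assume that
$f=(x-y)(x-z)$ and that all three measures equal a measure $\mu$ on $[0,1]$.
Fix the signs of $x-y$ and $x-z$. For $i,j\ge0$, let $\nu_{ij}$ be the part of
$\nu$ coming from $|x-y|\in(2^{-i-1},2^{-i}]$ and $|x-z|\in(2^{-j-1},2^{-j}]$.
Put $h=2^{-i-j}$. Then $\nu_{ij}$ has mass $O(h^\alpha)$ and is supported where
$|t|\asymp h$. The pieces with $h<\delta$ have total mass
$O(\delta^\alpha\log(2/\delta))$, so their sum satisfies the required bound.

Suppose that $h\ge\delta$, and put $R=h/\delta$. The image of $\nu_{ij}$ under
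$\log|\cdot|$ has Fourier transform $\int S_i(x,\xi)S_j(x,\xi)\,d\mu(x)$, where
\[
 S_i(x,\xi)=\int e(-\xi\log|x-y|)\,d\mu(y),
\]
the integral being restricted to the chosen sign and dyadic range of $x-y$, and
$S_j$ is defined in the same way for $x-z$. Put
$T_i(\xi)=\int|S_i(x,\xi)|^2\,d\mu(x)$. By \eqref{eq:compare} and two
applications of Cauchy--Schwarz,
\[
 \cC_{\nu_{ij}}(\delta)\lesssim
 \Bigl(\frac1R\int_{|\xi|\le R}T_i^2\Bigr)^{1/2}
 \Bigl(\frac1R\int_{|\xi|\le R}T_j^2\Bigr)^{1/2}.
\]
Now $T_i$ is the Fourier transform of the distribution of
$\log\frac{x-y}{x-z}$, where $x-y$ and $x-z$ have the same sign and both have
size about $2^{-i}$. If two such triples give values within $1/R$ of each
other, then
\[
 |(x-y)(x'-z')-(x-z)(x'-y')|\lesssim4^{-i}/R.
\]
The left side is the absolute determinant of the triangle
$(x,x'),(y,y'),(z,z')$, whose diameter is $O(2^{-i})$. Therefore
\begin{equation}\label{eq:piece}
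 \cC_{\nu_{ij}}(\delta)\lesssim
 \cT\bigl(C4^{-i}/R,C2^{-i}\bigr)^{1/2}\,
 \cT\bigl(C4^{-j}/R,C2^{-j}\bigr)^{1/2}.
\end{equation}
By Theorem~\ref{thm:triangles}, this is
$\lessapprox(h/R)^{2\alpha}=\delta^{2\alpha}$ if $\alpha\le1/2$, and
$\lesssim h^{2\alpha}/R=\delta h^{2\alpha-1}$ if $\alpha>1/2$. Apply the
triangle inequality for $\|\varphi_\delta*\cdot\|_2$. In the first case there
are $O(\log^2(2/\delta))$ pieces. In the second case
$\sum_{i,j}h^{\alpha-1/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\beta<\alpha$, Frostman's lemma gives compactly supported $\beta$-Frostman
probability measures on $A$, $B$ and $C$. The bound
$\cC_\nu(\delta)\lessapprox\delta^{\min\{2\beta,1\}}$ implies that $\nu$ has
finite $\gamma$-energy for all $\gamma<\min\{2\beta,1\}$. This gives the
dimension bound for the products. If $\beta>1/2$, then $\nu\in L^2$, so the
image has positive measure.

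For the ratios, choose signs and indices $i,j$ whose piece has positive mass.
The logarithm of $|x-y|/|x-z|$ has Fourier transform
$\int S_i\overline{S_j}\,d\mu$ on this piece, so the proof of \eqref{eq:piece}
applies to it. Sharpness is Proposition~\ref{prop:sharp}.
\end{proof}

\subsection{Four or more variables}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Assume that all the measures equal $\mu$. Let $M_\xi$ be the operator on
$L^2(\mu)$ with kernel $e(-\xi xy)$, and let $\|\cdot\|_{S^p}$ denote the
Schatten norms. Then $\|M_\xi\|_{S^2}\lesssim1$, and
\[
 \|M_\xi\|_{S^6}^6=\int e\bigl(\xi[x_1(y_1-y_2)+x_2(y_2-y_3)+x_3(y_3-y_1)]\bigr)
 \,d\mu^{\otimes6}.
\]
The expression in square brackets is the determinant of the triangle
$(x_1,y_3),(x_2,y_1),(x_3,y_2)$. Integrate against a nonnegative function that
is $\gtrsim1$ on $[-R,R]$ and has Fourier support in $[-1/R,1/R]$. This gives
\begin{equation}\label{eq:schatten}
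 \int_{|\xi|\le R}\|M_\xi\|_{S^6}^6\,d\xi\lesssim R\,\cT(1/R,C).
\end{equation}

Freeze the variables outside the induced subgraph. The phase becomes
$\sum_{ij}h_{ij}x_ix_j+\sum_iu_i(x_i)$, where the first sum runs over the edges
of that subgraph. Multiplication by $e(-\xi u_i)$ is unitary. Write
$M_{ij}=M_{h_{ij}\xi}$. For a path on four vertices or for three disjoint
edges, the oscillatory integral is bounded by a constant times the product of
the three operator norms, and hence by $C\prod\|M_{ij}\|_{S^6}$.

In the remaining case, label the vertices so that $3$ and $4$ are not adjacent
and each is adjacent to both $1$ and $2$. Integrating in $x_3$ gives the kernel
of $M_{13}UM_{23}$ at $(x_1,x_2)$, with $U$ unitary, and similarly for $x_4$.
Apply Cauchy--Schwarz in $(x_1,x_2)$ and H\"older's inequality for Schatten
norms. The integral is at most
\[
 \prod_{ij\in\{13,23,14,24\}}\|M_{ij}\|_{S^4}
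 \lesssim\prod_{ij\in\{13,23,14,24\}}\|M_{ij}\|_{S^6}^{3/4}.
\]
These bounds are uniform in the frozen variables. In every case, therefore,
$|\widehat\nu(\xi)|^2\lesssim\sum_{ij}\|M_{h_{ij}\xi}\|_{S^6}^6$. Now
\eqref{eq:goal} follows from \eqref{eq:compare}, \eqref{eq:schatten} and
Theorem~\ref{thm:triangles}. The statements about the threshold follow from
Frostman's lemma and Proposition~\ref{prop:sharp}.
\end{proof}

\section{Ahlfors--David regular measures (Theorem~\ref{thm:regular})}\label{sec:reg}

Throughout this section,
\[
 \sigma=\min\{2\alpha,1\},\qquad\theta=2\alpha-\sigma,\qquad q=2+\theta.
\]

\subsection{A projection estimate}

Let $k\colon\R^2\to\R$ be a polynomial of degree at most two, and let $m$ be
affine, with $J:=\det(\nabla m,\nabla k)\not\equiv0$. Put $\pi_z=k+zm$. A set
$\cX\subset[-1,1]$ is \emph{upper regular} if, whenever $\delta\le r\le|I|$,
its part in the interval $I$ can be covered by $C_0(|I|/r)^\alpha$ intervals of
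length $r$.

\begin{theorem}\label{thm:proj}
Let $\mu_1,\mu_2,\mu_3$ be measures on an upper regular set $\cX$, each giving
mass at most $\delta^\alpha$ to every interval of length $\delta$. For every
Schwartz function $\psi$ and every $\eps>0$,
\[
 \int\bigl\|\psi_\delta*(\pi_z)_\#(\mu_1\times\mu_2)\bigr\|_q^q\,d\mu_3(z)
 \le C\delta^{(\sigma-1)(q-1)-\eps},
\]
where $C$ depends only on $\alpha,k,m,C_0,\psi,\eps$.
\end{theorem}

We may multiply $k$ and $m$ by a constant and add a constant to $m$. So assume
that $0\le m<1$ on $[-1,1]^2$. Fix a large integer $T$ and put
\[
 D=2^T,\qquad r_i=D^{-i},\qquad [x]_i=r_i\lfloor x/r_i\rfloor.
\]
We abbreviate $[m(p)]_i$, $[z]_i$, $[p]_i$ to $m_i$, $z_i$, $p_i$, rounding
points coordinatewise. At the cost of a constant depending on $T$, we may
assume that $\delta=r_n$ with $n$ even and large, and that
$\cX\subset\delta\Z$. The \emph{tube} of $(p,z)\in\cX^2\times\cX$ is
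$\Theta=(z,[\pi_z(p)]_n)$.

\begin{proposition}\label{prop:discrete}
Suppose that a nonempty set $B\subset\cX^3$ meets exactly $|B|/M$ tubes. If $T$
is large and $n\ge n_0(T)$, then
\[
 (M\delta^\theta)^{1+\theta}\,|B|\delta^{3\alpha}\le\delta^{-O(\log T/T)}.
\]
\end{proposition}

This implies Theorem~\ref{thm:proj}. Indeed, let $B$ be the union of the tubes
that contain between $M$ and $2M$ points of $\cX^3$. Their contribution to the
integral is
\[
 \lesssim\delta^{1-q}\,|B|\delta^{3\alpha}(M\delta^{2\alpha})^{q-1}
 =\delta^{(\sigma-1)(q-1)}\,|B|\delta^{3\alpha}(M\delta^\theta)^{1+\theta}.
\]
Sum over dyadic $M$, and take $T$ large in terms of $\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
Entropies $H$ and mutual informations $I$ are taken in base $D$. The constants
in $O(\cdot)$ depend only on $\alpha,k,m,C_0$. In this proof only, $\lesssim$
and $\approx$ allow factors $D^{O(1)}$, which cost $O(1)$ in entropy. We
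repeatedly use one consequence of upper regularity: a rectangle of any
orientation with sides $\ell\ge r\ge\delta$ meets $O((\ell/r)^\alpha)$ of the
$r$-squares that meet $\cX^2$.

\medskip\noindent\textbf{Step 1: pigeonholing.}
Choose affine coordinates $(m,t)$ in the plane. Then $J$ is a nonzero multiple
of $\partial_tk$. If $J$ is not constant, the constant vector
$\partial_t\nabla k$ is nonzero. If in addition the Hessian of $k$ is singular,
let $v$ span its kernel. Then $\partial_vm\ne0$, and
$\chi(z):=\partial_v\pi_z$ is a nonconstant affine function of $z$ alone. In
all other cases put $\chi=1$.

After passing to a subset of $B$, there are integers $0\le g\le n/2$ and
$0\le j,u\le n$ such that, on $B$,
\[
 \max\{|\nabla\pi_z(p)|,r_{n/2}\}\approx r_g,\qquad
 \max\{|J(p)|,\delta\}\approx r_j,\qquad
 \max\{|\chi(z)|,\delta\}\approx r_u.
\]
Since $J=\det(\nabla m,\nabla\pi_z)$, we have $j\ge g-O(1)$.

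Next, pigeonhole so that all nonempty cells of $(\Theta,m_n)$ have the same
size. Then, for $a=n-1,\dots,0$ in turn, pigeonhole and trim so that each
nonempty cell of $(\Theta,m_a)$ contains exactly $R_a$ nonempty cells of
$(\Theta,m_{a+1})$, where $R_a$ is a power of two. Each level costs a factor
$2(T+1)$. In total $|B|$ decreases by a factor $D^{O(n\log T/T)}$, and the
number of tubes does not increase.

Let $(p,z)$ be uniform on the new set $B$, and put
\[
 w=H(p\mid\Theta),\qquad d=3\alpha n-H(p,z).
\]
All tubes now have $D^w$ points, so it is enough to prove that
\begin{equation}\label{eq:claim}
 d\ge(1+\theta)(w-\theta n)-O(n/T).
\end{equation}

We measure the missing branching of the directions by
\[
 c_\tau=1-\alpha^{-1}H(z_{\tau+1}\mid z_\tau,p),\qquad -O(1/T)\le c_\tau\le1.
\]
Given $p$, the bounds on $\nabla\pi_z$ and $\chi$ confine $z$ to an interval of
length $\lesssim\min\{r_g,r_u\}$. Hence
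\begin{equation}\label{eq:frozen}
 \sum_{\tau_1\le\tau<\tau_2}c_\tau=\tau_2-\tau_1-O(1)
 \qquad(0\le\tau_1\le\tau_2\le\max\{g,u\}).
\end{equation}
If $J$ is not constant, then $p$ lies in a strip of width $\lesssim r_j$, and
otherwise $j=O(1)$. So $H(p)\le2\alpha n-\alpha j+O(1)$, and
\begin{equation}\label{eq:d}
 d\ge\alpha j+\alpha g+\alpha\sum_{g\le\tau<n}c_\tau-O(1).
\end{equation}

\medskip\noindent\textbf{Step 2: two families of cells.}
Let $s$ be uniform on $[0,1)$ and independent of $(p,z)$. For integers
$a,\tau\ge0$, write $b=a+\tau$ and
\[
 Y=[\pi_z(p)]_n-zm_a,\qquad\Pi=\pi_{z_\tau}(p).
\]
Then
\begin{equation}\label{eq:YPi}
 Y=\Pi-z_\tau m_a+(z-z_\tau)(m(p)-m_a)+O(\delta).
\end{equation}
Define the line cells and point cells
\[
 \sL_{\tau'}=\bigl(s,m_a,z_{\tau'},[Y+s]_{a+\tau'}\bigr),\qquad
 \sP_{a'}=\bigl(s,z_\tau,m_{a'},[\Pi+s]_{a'+\tau}\bigr).
\]
For fixed $a$, the line cells are nested in $\tau'$ and are determined by
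$(s,\Theta,m_a)$. For fixed $\tau$, the point cells are nested in $a'\in\Z$ and
are determined by $(s,p,z_\tau)$.

Put $N=3T$, $e_0=D^{-6T}$ and $\Lambda=4N^2T/e_0$, and assume that
$n\ge\Lambda T$. For $\tau\ge N$, let
\[
 e(a,\tau)=I(m_{a+N};\sL_{\tau+N}\mid\sL_{\tau-N})
 +I(z_{\tau+N};\sP_{a+N}\mid\sP_{a-N}).
\]
By telescoping, the first term has sum at most $2N^2$ over $\tau$, and the
second has sum at most $2N^2$ over $a$.

We now choose $a$. If fewer than $\Lambda$ levels $a<n-g$ have $R_a\ge4$, put
$a=n-g$. Otherwise, average over the first $\Lambda$ such levels. One of them
has $\sum_{N\le\tau\le n}e(a,\tau)\le4N^2n/\Lambda$, and we choose it. Then
$R_a\ge4$, and $e(a,\tau)\le e_0$ for all but $n/T$ values of $\tau\in[N,n]$.
In both cases
\[
 H(m_a\mid\Theta)\le\Lambda+n/T=O(n/T).
\]
Put $\tau_0=\max\{g,2g-a\}$, which is at most $n-a$. For
$\tau_0\le\tau\le n-a$, define
\[
 W(\tau)=H(p_{b-g}\mid\sL_\tau).
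\]
Since $\sL_{n-a}$ is determined by $(s,\Theta,m_a)$, we have
\begin{equation}\label{eq:w}
 w\le W(n-a)+2\alpha g+O(n/T).
\end{equation}
If $a=n-g$, then $\tau_0=n-a$, and Step~4 below is not needed.

\medskip\noindent\textbf{Step 3: geometric bounds for $W$.}
Let $\tau_0\le\tau\le n-a$, so that $\tau\ge g$ and $b\ge2g$. On a cell of
$\sL_\tau$, the function $\pi=\pi_{z_\tau}$ is fixed,
$|\nabla\pi(p)|\lesssim r_g$, and by \eqref{eq:YPi} the value $\pi(p)$ lies in
an interval of length $O(r_b)$.

For $\tau-h\ge\tau_0$, we claim that
\begin{align}
 W(\tau)&\le W(\tau-h)+\alpha h+O(1),\label{eq:trivial}\\
 W(\tau)&\le W(\tau-h)+2\alpha h-H(\sL_\tau\mid\sL_{\tau-h},z_\tau)+O(1).
 \label{eq:gain}
\end{align}
The proofs use only bounds on numbers of cells, so both inequalities remain
true after conditioning on any event.

For \eqref{eq:trivial}, we bound $H(p_{b-g}\mid p_{b-h-g},\sL_\tau)$. We may
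assume that $h$ exceeds a large constant. Then $|\nabla\pi(p)|\approx r_g$, and
$r_{b-g}$ is much smaller than $r_g$. Write $p=(x,y)$ and consider, say, the
points with $|\partial_y\pi|\approx r_g$. The coordinate $x$ lies in
$O(D^{\alpha h})$ intervals of length $r_{b-g}$. Moving $x$ to the endpoint of
its interval changes $\pi$ by $\lesssim r_b$ and preserves the size of
$\partial_y\pi$. As $\pi$ is quadratic, $y$ then lies in two intervals of
length $\lesssim r_b/r_g$. This proves \eqref{eq:trivial}.

For \eqref{eq:gain}, note that $m$ varies by $O(r_a)$, and $\pi$ by
$\lesssim r_b$, on an $r_{b-g}$-square about $p$. Hence
$H(\sL_\tau\mid p_{b-g},z_\tau,s)=O(1)$, and the chain rule gives
\[
 W(\tau)\le H(p_{b-g}\mid\sL_{\tau-h})-H(\sL_\tau\mid\sL_{\tau-h},z_\tau)+O(1).
\]
The first term on the right is at most $W(\tau-h)+2\alpha h+O(1)$.

We also claim that
\begin{equation}\label{eq:initial}
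 W(\tau_0)\le\alpha(j-g)+\alpha\sum_{g\le\tau<\tau_0}c_\tau+O(n/T).
\end{equation}
Fix a cell of $\sL_{\tau_0}$. Suppose first that $a\ge g$, so that $\tau_0=g$
and we are counting $r_a$-squares. For a point $(m,t)$ in the cell, the value
$\pi(m_a,t)$ lies in a fixed interval of length $\lesssim r_{a+g}$. If
$j\le a-C$ for a large constant $C$, then
$|\partial_t\pi(m_a,t)|\approx r_j$. So $t$ lies in two intervals of length
$\lesssim r_{a+g-j}$, and $W(g)\le\alpha(j-g)+O(1)$. If $j>a-C$ and $J$ is
constant, then $a=O(1)$ and $W(g)=O(1)$. If $j>a-C$ and $J$ is not constant,
then $\partial_t\nabla\pi\ne0$, and the gradient bound confines $t$ to an
interval of length $\lesssim r_g$. In this case
$W(g)\le\alpha(a-g)+O(1)\le\alpha(j-g)+O(1)$.

Suppose next that $a<g$, so that $b=2g$ and we are counting $r_g$-squares. If
$J$ is constant, then $g=O(1)$. If the Hessian of $k$ is invertible, the
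gradient bound confines $p$ to a disc of radius $\lesssim r_g$. In both cases
$W(\tau_0)=O(1)$. Otherwise the gradient bound shows that two points of the
cell differ by $\ell v$, up to an error $\lesssim r_g$. Comparing the values of
$m$ gives $|\ell|\lesssim r_a=r_{2g-\tau_0}$. Translation by $\ell v$ preserves
$\nabla\pi$ and changes $\pi$ by $\ell\chi(z_{\tau_0})$, so also
$|\ell\chi(z_{\tau_0})|\lesssim r_{2g}$. When $u\le\tau_0-C$, we have
$|\chi(z_{\tau_0})|\approx r_u$. Thus $|\ell|\lesssim r_{2g-\min\{u,\tau_0\}}$,
and
\[
 W(\tau_0)\le\alpha\bigl(\min\{u,\tau_0\}-g\bigr)_++O(1).
\]
By \eqref{eq:frozen}, this proves \eqref{eq:initial}.

\medskip\noindent\textbf{Step 4: the random walk.}
Suppose that $\max\{N,\tau_0+T\}\le\tau\le n-a-N$ and $e(a,\tau)\le e_0$. We
shall prove that
\begin{equation}\label{eq:step}
 W(\tau)\le W(\tau-T)+\theta T+(\alpha-\theta)c_\tau T+O(1).
\end{equation}
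Put
\[
 V=(m_{a+N}-m_a)/r_a,\qquad\zeta=(z_{\tau+N}-z_\tau)/r_\tau.
\]
Let $\kappa$ be the conditional law of $V$ given $\sL_{\tau-N}$, and let
$\lambda$ be the conditional law of $\zeta$ given $\sP_{a-N}$. Given
$(s,\Theta,m_a)$, the first base-$D$ digit of $V$ is uniform on $R_a\ge4$
values. Hence $\kappa$ gives mass at most $1/2$ to each interval of length
$1/D$.

Let $G$ be the event that, under $\lambda$, no three consecutive values of the
first digit of $\zeta$ have total mass greater than $1-1/T$. The entropy of
this digit under $\lambda$ is $O(1/T)$ off $G$, and is at most $\alpha+O(1/T)$
on $G$. Since $H(z_{\tau+1}\mid z_\tau,p)\le H(z_{\tau+1}\mid\sP_{a-N})$, we
get
\begin{equation}\label{eq:G}
 1-\Prob(G)\le c_\tau+O(1/T).
\end{equation}
Write $H_G$ for entropy conditional on the event $G$. The main point is that
\begin{equation}\label{eq:saturated}
 \Prob(G)\,H_G(\sL_\tau\mid\sL_{\tau-T},z_\tau)\ge\Prob(G)\,T-O(1).
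\end{equation}

To prove this, put $L=D^{2T}$ and start from $\omega_0=(s,p,z)$. For
$1\le i\le L$, choose $\omega_{2i-1}$ uniformly from the cell of $\sL_{\tau+N}$
containing $\omega_{2i-2}$. Then choose $\omega_{2i}$ uniformly from the cell
of $\sP_{a+N}$ containing $\omega_{2i-1}$. Every $\omega_i$ has the law of
$\omega_0$, and $s,m_a,z_\tau$ never change. Put $V_i=V(\omega_{2i-1})$ and
$\zeta_i=\zeta(\omega_{2i})$. An odd step preserves $\zeta$ and moves $Y$ by at
most $r_{b+N}$. An even step preserves $V$ and moves $\Pi$ by at most
$r_{b+N}$. By \eqref{eq:YPi},
\begin{equation}\label{eq:walk}
 Y(\omega_{2L})=Y(\omega_0)+r_b\sum_{i=1}^L(\zeta_i-\zeta_{i-1})V_i+O(r_b).
\end{equation}
Every step moves $Y$ and $\Pi$ by $O(r_b)$. Because of the random shift $s$,
the cells $\sL_{\tau-N}$ and $\sP_{a-N}$ stay constant along the whole walk,
except on an event of probability $O(LD^{-N})=O(D^{-T})$.

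By Pinsker's inequality, the law of $V$ given $\sL_{\tau+N}$ differs from
$\kappa$ by $O(\sqrt{Te_0})$ in expected total variation. The same holds for
the law of $\zeta$ given $\sP_{a+N}$ and $\lambda$. Use a maximal coupling at
each step. We obtain variables $V_i',\zeta_i'$, $1\le i\le L$, that are
independent given $\omega_0$, with laws $\kappa(\omega_0)$ and
$\lambda(\omega_0)$. Outside an event of probability
\[
 O\bigl(L\sqrt{Te_0}+D^{-T}\bigr)=O(1/T),
\]
they agree with $V_i,\zeta_i$, and
$\mathbf 1_G(\omega_{2L})=\mathbf 1_G(\omega_0)$. Put $\zeta_0'=\zeta_0$ and
$S=\sum_i(\zeta_i'-\zeta_{i-1}')V_i'$. Define $\widetilde Y=Y(\omega_{2L})$
outside the exceptional event, and $\widetilde Y=Y(\omega_0)+r_bS$ on it. By
\eqref{eq:walk}, we always have $\widetilde Y=Y(\omega_0)+r_bS+O(r_b)$.

Fix $\omega_0\in G$. Subtracting the mean from each $V_i'$ changes $S$ by a
telescoping sum, so $\mathbb ES^2=O(L)$. Since $r_b\sqrt L=r_{b-T}$, the
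entropy of $[\widetilde Y+s]_{b-T}$ is $O(1)$. By the definition of $G$, the
number of $i$ with $|\zeta_i'-\zeta_{i-1}'|\ge1/D$ dominates a binomial
variable with parameters $L$ and $1/T$. It is therefore at least $L/(2T)$,
except with probability $O(T/L)$.

We use the Kolmogorov--Rogozin inequality \cite{Rog}: if $l$ of the terms of a
sum of independent variables each give mass at most $1/2$ to every interval of
length $r$, then the sum gives mass $O(l^{-1/2})$ to every such interval. Apply
it conditionally on the $\zeta_i'$, with $r=D^{-2}$. It shows that $S$ lies in
any given unit interval with probability $O(D^2\sqrt{T/L})=O(D^{3-T})$. Thus
$[\widetilde Y+s]_b$ has entropy at least $T-O(1)$, and
\begin{equation}\label{eq:digits}
 H\bigl([\widetilde Y+s]_b\bigm|[\widetilde Y+s]_{b-T}\bigr)\ge T-O(1)
 \qquad\text{for each fixed }\omega_0\in G.
\end{equation}

Let $U$ be the block of $T$ digits of $Y+s$ between levels $b-T$ and $b$.
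Evaluate the left side of \eqref{eq:saturated} at $\omega_{2L}$. It equals
\[
 H\bigl(\mathbf 1_GU\bigm|\mathbf 1_G,[Y+s]_{b-T},s,m_a,z_\tau\bigr),
\]
and it can only decrease if we condition on $\omega_0$ as well. Now replace
$(\mathbf 1_G(\omega_{2L}),Y(\omega_{2L}))$ by
$(\mathbf 1_G(\omega_0),\widetilde Y)$. This alters the variables on an event
of probability $O(1/T)$, and $U$ takes $D^T$ values, so the conditional entropy
changes by $O(1)$. Hence \eqref{eq:digits} gives \eqref{eq:saturated}.

Finally, take $h=T$ and apply \eqref{eq:gain} conditionally on $G$ and
\eqref{eq:trivial} conditionally on its complement. Conditioning on
$\mathbf 1_G$ lowers $W(\tau)$ by $O(1)$ and does not raise $W(\tau-T)$. So
\[
 W(\tau)\le W(\tau-T)+\Prob(G)(2\alpha-1)T+(1-\Prob(G))\alpha T+O(1).
\]
Since $2\alpha-1\le\theta\le\alpha$, the bound \eqref{eq:G} now gives
\eqref{eq:step}.

\medskip\noindent\textbf{Step 5: summation.}
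Put $b_0=a+\tau_0$ and $\eta=\sum_{\tau_0\le\tau<n-a}c_\tau$. Pass from
$\tau_0$ to $n-a$ in steps of length $T$ whose endpoints lie in one residue
class modulo $T$, with two shorter steps at the ends. Use \eqref{eq:step} where
it applies and \eqref{eq:trivial} elsewhere. Then average over the $T$ residue
classes. There are $O(n/T)$ exceptional values of $\tau$, and each costs $O(1)$
after averaging. With \eqref{eq:w}, we obtain
\[
 w-\theta n\le2\alpha g+W(\tau_0)-\theta b_0+(\alpha-\theta)\eta+O(n/T).
\]
Inserting \eqref{eq:initial} and \eqref{eq:d} gives
\[
 w-\theta n\le d-\theta(b_0+\eta)+O(n/T).
\]
Inserting instead the trivial bound $W(\tau_0)\le2\alpha(b_0-g)+O(1)$ gives
\[
 w-\theta n\le b_0+\eta+O(n/T).
\]
The first inequality plus $\theta$ times the second is \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

Using subscripts for partial derivatives, define the affine functions
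\[
 J_1=f_{xy}f_z-f_{xz}f_y,\qquad J_2=f_{xy}f_z-f_{yz}f_x,\qquad
 J_3=f_{xz}f_y-f_{yz}f_x.
\]
The function $J_i$ does not depend on the $i$th variable. If we write
$f=k(x,y)+zm(x,y)+u(z)$, then $J_3=\det(\nabla m,\nabla k)$, and similarly for
the other two up to sign. By \cite[Lemma~3.3]{LPS}, non-degeneracy implies that
some $J_i$ is nonzero. Since $J_1-J_2+J_3=0$, at least two are nonzero. We may
assume that they are $J_2$ and $J_3$.

The set $A=\operatorname{spt}\mu$ is upper regular at all scales, and $\nu$ is
the $\mu$-average over $z$ of translates of $(\pi_z)_\#(\mu\times\mu)$. Hence
Theorem~\ref{thm:proj} and Jensen's inequality give
\begin{equation}\label{eq:Lq}
 \|\psi_\delta*\nu\|_q^q\lessapprox\delta^{(\sigma-1)(q-1)}
\end{equation}
for every Schwartz function $\psi$. If $\alpha\le1/2$, then $q=2$, and this is
\eqref{eq:goal}. If $\alpha>1/2$, then $q>2$ and the right side equals $1$. In
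this case we need some decay.

\begin{lemma}\label{lem:decay}
Let $\alpha>1/2$, and let $\psi$ be a Schwartz function with Fourier support in
$\{1/2\le|\xi|\le2\}$. Then $\|\psi_\delta*\nu\|_1\lesssim\delta^c$ for some
$c>0$.
\end{lemma}

Interpolating the lemma with \eqref{eq:Lq} gives
$\|\psi_\delta*\nu\|_2\lesssim\delta^{c'}$ with $c'>0$. Summing a
Littlewood--Paley decomposition then shows that $\nu\in L^2$, which completes
the proof of Theorem~\ref{thm:regular}.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Put $K=\delta^{-1/4}$ and $r=K\delta=K^{-3}$. In each grid interval of length
$r$ that meets $A$, choose a point of $A$. Let $\varrho$ give mass $r^\alpha$
to each chosen point. For a chosen point $x$, let $\mu^x$ be $r^{-\alpha}$
times the restriction of $\mu$ to its interval, rescaled to $[0,1]$. These
measures are uniformly $\alpha$-Frostman, with uniformly upper regular
supports. Put $F_x=|\widehat{\mu^x}|^2$.

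On each $r$-cube, replace $f$ by its linearization at the chosen point
$v=(x,y,z)$. This changes $\psi_\delta*\nu$ by
$O(r^2/\delta)=O(\delta^{1/2})$ in $L^1$. After rescaling, Cauchy--Schwarz and
Plancherel give
\[
 \|\psi_\delta*\nu\|_1\lesssim K^{-1}
 +\int\min\{1,U(v)^{1/2}\}\,d\varrho^{\otimes3}(v),
\]
where, with derivatives evaluated at $v$,
\[
 U(v)=\int_{K/2\le|\xi|\le2K}F_x(f_x\xi)F_y(f_y\xi)F_z(f_z\xi)\,d\xi.
\]
Let $\eta>0$ be small. Call $v$ \emph{good} if $f_x,f_y,f_z,J_2,J_3$ all have
modulus at least $K^{-\eta}$ at $v$. These are nonzero affine functions, so the
remaining points have measure $O(K^{-\alpha\eta})$. It suffices to show that
the integral of $U$ over the good points is $O(K^{-c})$.

We use the flattening theorem of Rossi and Shmerkin
\cite[Proposition~3.1]{RS}. By iteration it gives the following: for each
$\eps>0$ there is $l$ such that
$\int_{|\xi|\le R}|\widehat{\mu'}|^{2l}\lesssim R^\eps$, uniformly over the
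$\alpha$-AD-regular measures $\mu'$ on $[0,1]$ with a given regularity
constant. Since $A$ is porous, each of our $r$-intervals lies in an interval of
length $O(r)$ whose endpoints are at distance $\gtrsim r$ from $A$. Thus, up to
a bounded rescaling, $\mu^y$ is dominated by such a measure. By
\eqref{eq:compare}, applied to convolution powers, the moment bound passes to
$\mu^y$. Take $\eps=\theta/4$ and $\kappa=\theta/(4l)$. Then
\[
 \Sigma_y=\{|\xi|\le CK:F_y(\xi)>K^{-\kappa}\}
 \quad\text{has measure}\quad|\Sigma_y|\lesssim K^{\theta/2}.
\]
The integrand of $U(v)$ is at most a constant times
\begin{equation}\label{eq:split}
 K^{-\kappa}F_x(f_x\xi)F_z(f_z\xi)+F_x(f_x\xi)\mathbf 1_{\Sigma_y}(f_y\xi).
\end{equation}

For the first term, fix $x$ and $z$. Divide the values of $y$ for which $v$ is
good into $O(\log K)$ classes, according to the dyadic size of $f_x$. Put
$\zeta(y)=c_0K^{-\eta}f_z/f_x$, with $c_0$ chosen so that $|\zeta|\le1$. Then
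\[
 |\zeta(y)-\zeta(y')|
 =\frac{c_0K^{-\eta}|J_2|\,|y-y'|}{|f_x(x,y,z)f_x(x,y',z)|}.
\]
So on each class $\zeta$ is a dilate of a uniformly bi-Lipschitz map. Its image
is uniformly upper regular, and $\zeta_\#\varrho$ gives mass at most
$K^{O(\eta)}\delta_1^\alpha$ to intervals of length $\delta_1=K^{-1-\eta}$.
Apply Theorem~\ref{thm:proj} at scale $\delta_1$ to the maps
$(X,Z)\mapsto X+\zeta Z$. Use the dilate of $\mu^x$ by $c_0K^{-\eta}$, the
measure $\mu^z$, and $\zeta_\#\varrho$, each divided by $K^{O(\eta)}$.
Interpolating between $L^1$ and $L^q$ and changing variables, we get
\[
 \int_{v\text{ good}}\int_{|\xi|\le2K}F_x(f_x\xi)F_z(f_z\xi)\,d\xi\,d\varrho(y)
 \lesssim K^{O(\eta)}.
\]
The first term of \eqref{eq:split} therefore contributes
$K^{-\kappa+O(\eta)}$.

For the second term, fix $x$ and $y$ and substitute $\xi'=f_y\xi$. This costs a
factor $K^\eta$, and $|\xi'|\gtrsim K^{1-\eta}$. Since
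$|J_3|\ge K^{-\eta}$, the map $z\mapsto\xi'f_x/f_y$ expands distances by a
factor $\gtrsim K^{1-2\eta}$. Its values are $O(K^{1+\eta})$. So the image of
$\varrho$ gives mass $O(K^{-\alpha(1-2\eta)})$ to each unit interval. The
Frostman bound and Plancherel's theorem give
$\sum_{|i|\le R}\sup_{[i,i+1]}F_x\lesssim R^{1-\alpha}$. Hence the second term
contributes
\[
 \lesssim|\Sigma_y|\,K^{1-2\alpha+O(\eta)}\lesssim K^{-\theta/2+O(\eta)}.
\]
Taking $\eta$ small in terms of $\kappa$ and $\theta$ proves the lemma.
\end{proof}

\section{An application to level-set dimensions}\label{sec:level}

The fractal regular value problem of Eswarathasan, Iosevich, and Taylor
\cite{EIT} asks when fixing the value of a function lowers the dimension of a
product set by one. For a three-fold product of an $\alpha$-dimensional set,
the expected bound is $3\alpha-1$. We obtain it for typical levels as soon as
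$\alpha\ge1/2$.

\begin{corollary}
Let $f$, $\mu$ and $\nu$ be as in Theorem~\ref{thm:regular}. Put
$A=\operatorname{spt}\mu$ and $\mathcal F_t=\{v\in A^3:f(v)=t\}$. Then
\[
 \overline{\dim}_{\mathrm B}\mathcal F_t\le\max\{\alpha,3\alpha-1\}
 \qquad\text{for $\nu$-almost every }t.
\]
For $\alpha<\beta<1$, the set of $t$ with
$\overline{\dim}_{\mathrm B}\mathcal F_t>3\alpha-\beta$ has Hausdorff dimension
at most $\max\{0,2\beta-\min\{2\alpha,1\}\}$.
\end{corollary}

\begin{proof}
Suppose that $\|\varphi_\delta*\nu\|_2^2\lesssim\delta^{\gamma-1}$ for some
$\gamma\in(\alpha,1]$. Then \cite[Theorem~4.1]{LPS} gives the two conclusions
with the bounds $3\alpha-\gamma$ and $\max\{0,2\beta-\gamma\}$. By
Theorem~\ref{thm:regular}, we may let $\gamma$ increase to $\min\{2\alpha,1\}$
along a sequence.
\end{proof}

\section{A concluding remark}\label{sec:end}

We record Falconer's construction in the form used above.

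\begin{proposition}\label{prop:sharp}
For $0<\alpha\le1/2$ there is a compact set $A\subset[0,1]$ of Hausdorff
dimension $\alpha$ such that $\dimH f(A,\dots,A)\le2\alpha$ for every quadratic
polynomial $f$ with rational coefficients. The same bound holds for the set of
ratios $(a-b)/(a-c)$ with $a,b,c\in A$ and $a\ne c$.
\end{proposition}

\begin{proof}
For a sufficiently rapidly increasing sequence of integers $q_i$, the set
\[
 A=\bigcap_i\bigl\{x\in[0,1]:
 \operatorname{dist}(x,q_i^{-1}\Z)\le q_i^{-1/\alpha}\bigr\}
\]
has dimension $\alpha$ \cite{Fal}. At points with coordinates in
$q_i^{-1}\Z\cap[0,1]$, the polynomial $f$ takes $O(q_i^2)$ values. So
$f(A,\dots,A)$ is covered by $O(q_i^2)$ intervals of length
$O(q_i^{-1/\alpha})$. The same covering applies to the ratios with
$|a-c|\ge1/l$, for each fixed $l$.
\end{proof}

Thus the exponent $2\alpha$ and the threshold $1/2$ in Theorem~\ref{thm:main}
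and Corollary~\ref{cor:main} cannot be improved, and the same is true in
Theorem~\ref{thm:graph} for rational coefficients.

We have not determined the threshold of a general non-degenerate quadratic in
three variables for arbitrary Borel sets. Theorem~\ref{thm:main} uses the
factorization of $f$, which turns its energy into a count of collinear triples.
Theorem~\ref{thm:regular} needs no such structure, but it uses upper regularity
at every scale. Which of the remaining three-variable quadratics satisfy
\eqref{eq:goal} for all Frostman measures is not settled here.

\end{document}
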